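\documentclass[11pt]{amsproc}

\usepackage{amsmath,amssymb,amsthm,setspace}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\girth}{girth}

\title[Short elements by conjugation]{Short elements in the derived and the \\ lower central series by conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\onehalfspace

\begin{abstract}
We give a short proof of the bounds of Elkasapy and Thom on the girth of the free nilpotent and the free solvable groups of rank two. Both upper bounds come from one lemma on conjugation, and the lower bound comes from the symmetric difference of two cycles. For the derived series, the argument also lowers the base of the exponential upper bound from $(3+\sqrt{17})/2$ to $2+\sqrt2$.
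\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A non-trivial word which lies deep in the lower central series or the derived series of a free group has to be long. Quantitative forms of this fact go back to Ralph Fox \cite{fox}. In the opposite direction, plain iterated commutators give words of length $O(n^2)$ in the $n$-th term of the lower central series, see Malestein-Putman \cite{MP}, and of length at most $4^n$ in the $n$-th derived subgroup. Abdelrhman Elkasapy and Andreas Thom \cite{ET} discovered that neither rate is optimal, and they also proved the lower bound $3^n$ for the derived series. Their upper bounds rest on a study of the cancellation in a recursive sequence of commutators, and their lower bound on Nielsen reduced bases.

The purpose of this note is to prove their main theorem by simpler means. We work with tuples of words which are \emph{congruent} modulo a term of the series, and we conjugate the quotient of the first two words by the members of the tuple. This preserves freeness, so non-triviality needs no separate argument, and all lengths are estimated by the triangle inequality. Keeping two of the conjugates leads down the lower central series, along words found by Elkasapy \cite{E}. Keeping all but one leads down the derived series, and gives a bound which to our knowledge is new. The lower bound is a single count of edges, with no case distinction.

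\vspace{0.2cm}

Our convention for commutators is $[u,v]=uvu^{-1}v^{-1}$, and $e$ is the neutral element. If $\Lambda$ is a normal subgroup, then $u\equiv v \pmod\Lambda$ means $u\Lambda=v\Lambda$. A tuple of group elements is called \emph{free} if its entries freely generate a free group.

\section{Girth in the two series}
\label{girth}

Throughout, $\F$ is the free group with basis $a,b$, and $\ell(w)$ is the length of the reduced word representing $w\in\F$. The two series are given by
$$\gamma_1:=\F,\quad \gamma_{n+1}:=[\gamma_n,\F] \qquad\mbox{and}\qquad \F^{(0)}:=\F,\quad \F^{(n+1)}:=[\F^{(n)},\F^{(n)}].$$
We will use the standard inclusion $[\gamma_p,\gamma_q]\subset\gamma_{p+q}$. Write $\girth(\Lambda)$ for the least length of a non-trivial element of a subgroup $\Lambda\subset\F$, and put
$$\alpha(n):=\girth(\gamma_n) \quad\mbox{and}\quad \beta(n):=\girth(\F^{(n)}).$$

The known lower bounds for $\alpha(n)$ are linear: $n/2$ by Fox \cite{fox}, $n$ by Malestein-Putman \cite{MP}, and $2n$ for $n\geq2$ by Keren \cite{keren}. The main theorem of Elkasapy-Thom \cite[Theorem 2.2]{ET} concerns the exponents
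$$\alpha:=\lim_{n\to\infty}\frac{\log_2\alpha(n)}{\log_2 n} \quad\mbox{and}\quad \beta:=\lim_{n\to\infty}\frac{\log_2\beta(n)}{n}.$$
With $\mu:=(3+\sqrt{17})/2$, it asserts that
\begin{equation}\label{ET}
\alpha\leq\frac{\log_2\mu}{\log_2(1+\sqrt2)}=1.4411\ldots \quad\mbox{and}\quad \log_23\leq\beta\leq\log_2\mu=1.8325\ldots\,.
\end{equation}
Elkasapy \cite{E} later used a second construction to obtain $\alpha\leq\log_\varphi2$, where $\varphi:=(1+\sqrt5)/2$; see also Kuperberg \cite{kup}, who applies these words to the Solovay-Kitaev algorithm. The lower bound for $\beta$ also follows from work of Friedman-Izsak-Silberman \cite{FIS} on graphs. We prove the following explicit estimates.

\begin{theorem}\label{main}
Let $n\geq1$.
\begin{enumerate}
\item We have $\alpha(n)\leq 4\cdot n^{\log_\varphi2}$. In particular,
$$\alpha\leq\log_\varphi2=1.4404\ldots\,.$$
\item We have $3^n\leq\beta(n)\leq(3n+5)\cdot(2+\sqrt2)^n$. In particular,
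$$\log_23\leq\beta\leq\log_2(2+\sqrt2)=1.7715\ldots\,.$$
\end{enumerate}
\end{theorem}

This contains all of \eqref{ET}. Since the estimates hold for every $n$, they control upper and lower limits alike, and the existence of the two limits plays no role in the proof. The upper bounds are Propositions \ref{derived} and \ref{central}, and the lower bound is Corollary \ref{corol}.

\section{The conjugation construction}
\label{construction}

Let $\Lambda_1,\Lambda_2\subset\F$ be normal subgroups and let $c\in\Lambda_2$. Modulo $[\Lambda_1,\Lambda_2]$, the element $c$ commutes with all of $\Lambda_1$. Therefore
\begin{equation}\label{conj}
u\equiv v \pmod{\Lambda_1} \quad\Longrightarrow\quad ucu^{-1}\equiv vcv^{-1} \pmod{[\Lambda_1,\Lambda_2]}.
\end{equation}
We will apply this to the following conjugates.

\begin{lemma}\label{step}
Let $(x_0,\dots,x_k)$ be a free tuple in $\F$ with $k\geq1$, and set
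$$y_0:=c:=x_1^{-1}x_0 \quad\mbox{and}\quad y_i:=x_icx_i^{-1} \quad (1\leq i\leq k).$$
Then $(y_0,\dots,y_k)$ is free, and
$$\ell(y_0),\,\ell(y_1)\leq\ell(x_0)+\ell(x_1), \qquad \ell(y_i)\leq\ell(x_0)+\ell(x_1)+2\ell(x_i) \quad (i\geq2).$$
\end{lemma}
\begin{proof}
The bounds on the lengths are immediate, once we note that $y_1=x_0x_1^{-1}$. The elements $c,x_1,\dots,x_k$ form another basis of $\langle x_0,\dots,x_k\rangle$. In this basis $y_0^m=c^m$ and $y_i^m=x_ic^mx_i^{-1}$ for $i\geq1$. A non-empty product of such blocks, with non-zero exponents and distinct neighbouring indices, is reduced as it stands, and hence non-trivial.
\end{proof}

For the derived series we discard $y_0$. Each step then costs one entry, so we start with a tuple which is long enough to last for $n$ steps.

\begin{proposition}\label{derived}
We have $\beta(n)\leq(3n+5)\cdot(2+\sqrt2)^n$ for all $n\geq1$.
\end{proposition}
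\begin{proof}
Fix $n$ and put $L_j:=(2n+3)(2+\sqrt2)^j$. We claim that for $0\leq j\leq n$ there is a free tuple $(x_0,\dots,x_k)$ with $k=n+1-j$, whose entries are congruent to each other modulo $\F^{(j)}$ and satisfy
$$\ell(x_0)\leq(\sqrt2-1)L_j \quad\mbox{and}\quad \ell(x_i)\leq L_j \quad (i\geq1).$$
For $j=0$, take $x_i:=b^iab^{-i}$. To pass from $j$ to $j+1$, take the free tuple $(y_1,\dots,y_k)$ from Lemma \ref{step}. Since $c\in\F^{(j)}$, its entries are congruent modulo $\F^{(j+1)}$ by \eqref{conj}. Moreover,
$$\ell(y_1)\leq\sqrt2\,L_j=(\sqrt2-1)L_{j+1} \quad\mbox{and}\quad \ell(y_i)\leq(\sqrt2+2)L_j=L_{j+1} \quad (i\geq2),$$
as claimed. At $j=n$ we are left with a free pair, and $x_1^{-1}x_0$ is a non-trivial element of $\F^{(n)}$ of length at most $\sqrt2\,L_n\leq(3n+5)(2+\sqrt2)^n$.
\end{proof}

For the lower central series we keep just $y_0$ and $y_1$.

\begin{proposition}\label{central}
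We have $\alpha(n)\leq4\cdot n^{\log_\varphi2}$ for all $n\geq1$.
\end{proposition}
\begin{proof}
Let $f_0=f_1=1$ and $f_{j+2}=f_j+f_{j+1}$, so that $f_j\geq\varphi^{j-1}$. We claim that for each $j\geq0$ there is a free pair $(x_0,x_1)$ whose entries have length at most $2^j$, lie in $\gamma_{f_j}$, and are congruent modulo $\gamma_{f_{j+1}}$. For $j=0$, take $(a,b)$. To pass from $j$ to $j+1$, take the free pair $(y_0,y_1)$ from Lemma \ref{step}. Its entries have length at most $2^{j+1}$ and are conjugates of $c\in\gamma_{f_{j+1}}$. Since $x_1\equiv e\pmod{\gamma_{f_j}}$, they are congruent modulo $[\gamma_{f_j},\gamma_{f_{j+1}}]\subset\gamma_{f_{j+2}}$ by \eqref{conj}, as claimed.

For $j:=\lceil\log_\varphi n\rceil+1$ we have $f_j\geq n$, and so $\alpha(n)\leq2^j\leq4\cdot n^{\log_\varphi2}$.
\end{proof}

The words in the last proof are due to Elkasapy. Indeed, in the variables $(u,v)=(x_0^{-1},x_1)$, the step is his recursion $(u,v)\mapsto(uv,u^{-1}v^{-1})$ from \cite[Section 2]{E}, and the Fibonacci growth is his observation as well. Only the verification differs: he determines the ends of the reduced words and compares the depths of $u$ and $v$ by means of automorphisms. In Proposition \ref{derived}, the relator $y_1y_2^{-1}=x_0x_1^{-1}x_2x_0^{-1}x_1x_2^{-1}$ is the six-term form of a commutator, which is known from Wicks \cite{wicks} and is used to bound girth in \cite[Section 3]{FIS}. The new point is to carry many such relators $y_1y_i^{-1}$ along at once, all sharing the short piece $y_1$.

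\section{The lower bound for the derived series}

The next statement is \cite[Theorem 4.1]{ET}. Friedman-Izsak-Silberman \cite{FIS} proved it for arbitrary graphs, and we follow them in counting the edges of the subgraph traced by a word. They go on to reduce to theta, figure-eight and barbell graphs, and for a theta graph they add up its three cycles. Taking a symmetric difference makes this reduction unnecessary. The resulting count is the one behind Plotkin's bound \cite{plotkin} for a binary code with four words.

\begin{theorem}\label{lowerbound}
Every non-trivial normal subgroup $\Lambda\subset\F$ satisfies
$$\girth([\Lambda,\Lambda])\geq3\cdot\girth(\Lambda).$$
\end{theorem}
\begin{proof}
Consider the Cayley graph of $\F/\Lambda$, with one edge from $v$ to $va$ and one from $v$ to $vb$ for each vertex $v$; loops and multiple edges are allowed. By a \emph{cycle} we mean the edge set of an embedded circle. Going around a cycle spells a non-empty reduced word in $\Lambda$, so each cycle has at least $\girth(\Lambda)$ edges.

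Let $w\in[\Lambda,\Lambda]$ be non-trivial. Its reduced word traces a closed path without backtracking, based at the neutral element. Let $Y$ be the finite connected subgraph covered by this path, and let $E$ be its edge set. The signed number of passages through a fixed edge defines a homomorphism $\Lambda\to\Z$, which must vanish on $w$. Thus the path crosses each edge equally often in the two directions, and in particular $2|E|\leq\ell(w)$.

It also follows that the path is trivial in $H_1(Y;\Z)$. It is non-trivial in $\pi_1(Y)$, because it does not backtrack. Hence $\pi_1(Y)$ is not abelian, and $Y$ contains two distinct cycles $C_1$ and $C_2$. Their symmetric difference is non-empty and has even degree at every vertex, so it contains a cycle too. We conclude that
\[
3\cdot\girth(\Lambda)\leq|C_1|+|C_2|+|C_1\mathbin{\triangle}C_2|=2\,|C_1\cup C_2|\leq2|E|\leq\ell(w).\qedhere
\]
\end{proof}

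Since $\beta(0)=1$, induction gives the remaining part of Theorem \ref{main}.

\begin{corollary}\label{corol}
We have $\beta(n)\geq3^n$ for all $n\geq0$.
\end{corollary}

\begin{question}
Where in the interval $[3,\,2+\sqrt2]$ does the growth rate $2^\beta$ lie?
\end{question}

\section{An application to laws}

A non-trivial word $w\in\F$ is a \emph{law} for a group $G$ if every homomorphism $\F\to G$ sends $w$ to the neutral element. Short laws for solvable groups are an ingredient in Thom's construction of laws for finite groups \cite{thom}. The common laws of all solvable groups of derived length at most $n$ are exactly the non-trivial elements of $\F^{(n)}$, so Proposition \ref{derived} has the following consequence.

\begin{corollary}
For each $n\geq1$, there is an explicit word of length at most $(3n+5)(2+\sqrt2)^n$ which is a law for every solvable group of derived length at most $n$.
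\end{corollary}

\end{document}
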